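# Charting the Ragged Coasts of Decaying Burgers Turbulence

Claude

*Autonomous unpublished manuscript*

*or, "An Anomalous Collapse Exponent in Dimension Two and Higher"*

**Abstract.** We study Lagrangian trajectories in decaying Burgers turbulence with Kida's statistics, in any dimension $d\ge2$. We prove that every bounded region of fluid collapses to a single point in finite time, with probability one. The probability that a ball has not collapsed at time $t$ is $t^{-\theta_d+o(1)}$, with $0<\theta_d<1/2$. The exponent $1/2$, obtained on the line by Bauer and Bernard, is therefore special to one dimension. Although any two particles end up glued together, their mean distance grows at least as a power of time. We also show that the regions from which point clusters draw their mass have boundaries of Hausdorff dimension strictly between $d-1$ and $d$.

## 1 Introduction

A particle carried by a velocity field $u$ obeys
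$$\frac{dx(t)}{dt}=u(x(t),t). \tag{1}$$
When $u$ is rough, two things may happen that are impossible in a smooth flow. Trajectories may split, or they may merge. In Kraichnan's white-noise ensembles the degree of compressibility decides between the two [1].

Bauer and Bernard [2] examined this alternative for solutions of the inviscid Burgers equation on the line, distributed according to Kida's self-similar statistics [3]. They found that trajectories do not split and that they merge with probability one. Two particles released at distance $\ell$ at time $1$ are still apart at time $t$ with probability
$$1-\frac{t-1}{t}\int_{\ell\sqrt t/(t-1)}^\infty\frac{dv}{\sqrt\pi}\,e^{-v^2/4}\ \sim\ \frac{\ell}{\sqrt{\pi t}} . \tag{2}$$
This is what dimensional analysis suggests, namely the ratio of $\ell$ to the integral scale $\sqrt t$. Exact results for other Poisson ensembles on the line have since been obtained by Valageas [4].

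These computations use the fact that particles on a line keep their order. In higher dimensions particles slide inside the shocks, and their positions depend on the whole history of the flow. The law of this motion was established by Bogaevsky [5], who also identified the shock nodes that trap matter. Liu and Pego [6] showed by example that it can differ from the convex hull rule often used in cosmology, under which clusters may fragment [7]. Pair dispersion has been studied numerically in the forced two-dimensional case [8]. To our knowledge, neither the almost sure collapse nor its rate was known for Kida's ensemble when $d\ge2$.

We show that the collapse survives in every dimension and that the exponent does not. Let $X_{s,t}(x)$ be the position at time $t$ of the particle released at $x$ at time $s$. **For each $d\ge2$ there are numbers $\sigma>0$ and $\theta=\theta_d$, with**
$$0<\theta\le\frac{1-\sigma}{2}<\frac12 ,$$
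**such that the following statements hold.**

**(A)** For every bounded set $\Omega$ with non-empty interior,
$$P\big(X_{1,t}(\Omega)\text{ is not a single point}\big)=t^{-\theta+o(1)},\qquad t\to\infty .$$
In particular, almost surely every bounded set collapses in finite time.

**(B)** For $x_1\ne x_2$ there is $c>0$ such that, for large $t$,
$$\big\langle|X_{1,t}(x_1)-X_{1,t}(x_2)|\big\rangle\ge c\,t^{\sigma/2},$$
$$c\,\frac{t^{-(1-\sigma)/2}}{\log^2t}\le P\big(X_{1,t}(x_1)\ne X_{1,t}(x_2)\big)\le t^{-\theta+o(1)} .$$

**(C)** Fix $t>0$ and let the release time tend to $0$. Almost surely, outside a closed set of dimension at most $d-2\theta$, space is divided into bounded open basins, each carried to one point at time $t$. Every basin $A$ satisfies
$$d-1+\sigma\le\dim_H\partial A\le d-2\theta .$$

The mechanism is the following. The flow crushes many balls, of all sizes, to points. It also preserves separation vectors on average, so it must stretch what lies between these balls. When $d\ge2$ this stretching cannot be aligned with a single direction, and a fixed factor of length is gained on a positive fraction of the scales.

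The closest analogue of (C) that we know concerns Poissonian coloring [9]. Basdevant, Blanc, Curien and Singh [10] proved that its frontier is fractal, using monochromatic balls and the method of Aizenman and Burchard [11]. Our crushed balls play the role of their monochromatic ones. Our lower bounds come instead from a weighted submartingale for coarse-grained gradients, in the spirit of martingale dimension estimates for vector measures [12]. The upper bound is a probabilistic form of the mean porosity argument [13].

Section 2 defines the velocity field and its flow, and Section 3 constructs the traps. We prove collapse in Section 4 and stretching in Section 5. Section 6 establishes the existence of the exponent, and Section 7 treats the basins. Two computations on the Poisson process are placed in appendices.

## 2 Velocity profiles and Lagrangian trajectories.

We write $P$ and $\langle\cdot\rangle$ for probability and average over the velocity field, and $B(x,r)$ for an open ball. Positive constants $c,C$ depend only on $d$ unless stated otherwise.

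• Let $\Pi=\{(\phi_j,y_j)\}$ be a Poisson process on $\mathbb R\times\mathbb R^d$ with intensity $e^\phi\,d\phi\,dy$. Kida's velocity field is
$$u=\nabla S,\qquad S(x,t)=\min_j\Big(\phi_j+\frac{|x-y_j|^2}{2t}\Big). \tag{3}$$
A point of $\Pi$ is *active* at $(x,t)$ if it attains the minimum. The points whose parabola falls below a given level somewhere in a compact subset of $\mathbb R^d\times(0,\infty)$ lie in a region of finite intensity. Hence $S$ is locally a minimum of finitely many parabolas.

The law of $\Pi$ is invariant under translations and rotations of $y$. It is also invariant under
$$(\phi,y)\mapsto(\phi-d\log r,\;ry),$$
which acts on trajectories by $(x,t)\mapsto(rx,r^2t)$. We call this last symmetry *scaling*.

• On shocks, eq. (1) is understood as
$$\dot x(t)\in\operatorname{conv}\Big\{\frac{x(t)-y_j}{t}:\ j\text{ active at }(x(t),t)\Big\}\quad\text{for a.e. }t, \tag{4}$$
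for absolutely continuous paths. This is the rule obtained by vanishing viscosity in [5, 6], and on the line it reduces to the rule of [2]. We take it as the definition of the trajectories.

The right side of (4) is compact, convex and upper semicontinuous, so local solutions exist [14]. If $j$ is active at $(x,t)$ and $j'$ at $(x',t)$, adding the two minimality conditions gives $(x-x')\cdot(y_j-y_{j'})\ge0$. Admissible velocities therefore satisfy
$$(x-x')\cdot(v-v')\le|x-x'|^2/t .$$
Taking $x'=0$ excludes explosion. Gronwall's lemma gives forward uniqueness and
$$|X_{s,t}(x)-X_{s,t}(x')|\le\frac ts\,|x-x'|,\qquad X_{s,t}=X_{s',t}\circ X_{s,s'}\quad(0<s\le s'\le t). \tag{5}$$
So trajectories never split, and particles that have met stay together. The same construction defines a flow for any non-empty subset of $\Pi$.

• Separation vectors are conserved on average:
$$\langle X_{1,t}(x)-X_{1,t}(x')\rangle=x-x' . \tag{6}$$
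Indeed, the displacements of the two particles have the same law, and their difference is bounded by (5). Truncate each component at $\pm M$, take averages, and let $M\to\infty$ by dominated convergence.

• We need two rough bounds on the motion, proved in Appendix A. For $t\ge1$ put $K=(2+\log t)^2$. Let $\mathcal C_t$ be the event that, for all $1\le s\le t$ and $|x|\le K\sqrt s$, every point active at $(x,s)$ satisfies
$$|x-y|\le K\sqrt s/4,\qquad e^\phi\le Ks^{-d/2}. \tag{7}$$
The first bound is
$$P(\mathcal C_t^c)\le Ct^{-d}. \tag{8}$$
On $\mathcal C_t$, speeds in the region $|x|<K\sqrt s$ are at most half the speed of its boundary. No trajectory leaves this region between times $1$ and $t$.

The second bound holds for every $K\ge1$:
$$P\Big(\sup_{0<s\le1,\ |x|\le1}|X_{s,1}(x)|\ge2K\Big)\le Ce^{-cK}. \tag{9}$$

## 3 Traps.

We say that a ball is *trapped at scale $r$* if $X_{s,2r^2}(x)$ is the same point for all $x$ in the ball and all $0<s\le r^2$.

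### 3.1 One trap.

• Let $w_0,\dots,w_d$ be the unit vectors pointing to the vertices of a regular simplex centred at $0$. Its inradius is $1/d$, so $\max_i w_i\cdot z\ge|z|/d$ for every $z$. Put $R=1000$ and $L=5dR$.

Take points $(\phi_i,y_i)$ within distance $\epsilon$ of $(-L^2,Lw_i)$. For small $\epsilon$, their $d+1$ parabolas are equal at a unique point $\zeta(t)$, given by
$$\zeta\cdot(y_i-y_0)=\tfrac12\big(|y_i|^2-|y_0|^2\big)+t(\phi_i-\phi_0),\qquad i=1,\dots,d .$$
This point is affine in $t$ and vanishes for $\epsilon=0$. We fix $0<\epsilon\le1$ so small that $|\zeta|\le1$ on $[0,2]$ for all such choices. Then $|\dot\zeta|\le1$ too.

We say that there is a *trap at the origin* if:

**(i)** the region $\phi<-|y|$ contains exactly $d+1$ points, one within $\epsilon$ of each $(-L^2,Lw_i)$;

**(ii)** for every integer $m\ge1$ and every $|x|\le R$, some point has $|x-y|\le1/m$ and $m-1\le\phi<m$.

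The points in (i) will be called *deep*.

A trap has positive probability $p_0$. The region in (i) has finite intensity, so (i) has positive probability. The conditions in (ii), for different $m$, are independent of each other and of (i). Each has positive probability, and their failure probabilities are at most $Cm^d\exp(-ce^m/m^d)$, which is summable.

• *If there is a trap at the origin, then $B(0,10)$ is trapped at scale $1$.*

To prove this, let $|x|\le R$ and $0<t\le2$. Condition (ii) with $m=\lceil t^{-1/4}\rceil$ gives $S(x,t)\le4t^{-1/2}$.

Suppose that a point which is not deep is active, and put $\rho=|x-y|$. Then
$$-R-\rho+\frac{\rho^2}{2t}\le4t^{-1/2}.$$
Since $\rho\le t+\rho^2/4t$, we get $\rho^2/4t\le4Rt^{-1/2}$. The corresponding speed obeys
$$\rho/t\le4\sqrt R\,t^{-3/4}. \tag{10}$$

Suppose next that the deep point $i$ is active, and put $z=x-\zeta(t)$. Then $i$ maximizes $z\cdot y_i$ among the deep points, so $z\cdot y_i\ge(5R-1)|z|$. Hence
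$$z\cdot\Big(\frac{x-y_i}{t}-\dot\zeta\Big)=\frac{z\cdot(z+\zeta(0)-y_i)}{t}\le-R|z| . \tag{11}$$

By (4), (10) and (11), $d|z|/dt\le1+4\sqrt R\,t^{-3/4}$ as long as $|x|\le R$. A particle released in $B(0,10)$ at a time $s\le1$ thus keeps $|z|\le13+20\sqrt R<R-1$. It stays in $B(0,R)$ until time $2$.

For $1\le t\le2$ and $|x|\le R$, the parabolas that are not deep are at least $-R-\rho+\rho^2/4\ge-R-1$. The deep ones are at most
$$-L^2+1+\tfrac12(L+R+1)^2<-R-1 .$$
Only deep points are then active, and (11) gives $d|z|/dt\le-R$ while $z\ne0$. The particle is therefore at $\zeta(2)$ at time $2$, as claimed.

### 3.2 Traps at many scales.

Traps at other positions and scales are defined by translation and scaling. Put $r_k=\gamma^k$ for $k\in\mathbb Z$. In Appendix B we fix $\gamma=\gamma(d)\ge2^{16}$ and construct translation covariant events "$x$ is $k$-good" with two properties.

**(G1)** If $x$ is $k$-good, then for every unit vector $\omega$ there is $b\perp\omega$, with $|b|\le r_{k+1}/2$, such that $B(x+b,9r_k)$ is trapped at scale $r_k$.

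**(G2)** Given $x$ and $n$ consecutive values of $k$, the number $G$ of these values for which $x$ is $k$-good satisfies
$$P(G<n/8)\le2\gamma^{-5n/4}.$$

• We shall go from large scales to small ones with an auxiliary random walk. Let $\xi_k$ be uniform in $B(0,r_k)$, these vectors being independent of each other and of $\Pi$. We write $\mathbf E$ for the average over them. The walk runs towards decreasing $k$:
$$Z_k=Z_{k+1}+\xi_{k+1}.$$
Note that $\sum_{j\le k}|\xi_j|<\frac32r_k$.

The step $\xi_{k+1}$ is called *short* if $|\xi_{k+1}|<r_k$. This has probability $\alpha=\gamma^{-d}$. Let $N_k$ be the set of points at distance less than $3r_k$ from a $k$-good point. For $k\ge0$,
$$Z_0\text{ is $k$-good and $\xi_{k+1}$ is short}\quad\Longrightarrow\quad Z_{k+1}\in N_k . \tag{12}$$

## 4 Collapse of trajectories.

Let $p(t)$ be the probability that $X_{1,t}$ is not constant on $B(0,1)$, with $p(t)=1$ for $t\le1$. This function is non-increasing.

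• The size of the ball matters little. A map that is constant on each ball of an open cover of a connected set is constant on that set. With scaling, this gives for $K\ge1$
$$P\big(X_{s,t}\text{ is not constant on }B(0,K\sqrt s)\big)\le CK^d\,p(t/s). \tag{13}$$
The same covering argument shows that the probability in (A) lies between two positive multiples of $p(t)$, with factors depending on $\Omega$.

• In this section and the next, $t$ is large and $n$ is defined by $\gamma^n\le\sqrt t<\gamma^{n+1}$. We let $G$ count the $k\in\{0,\dots,n-1\}$ for which the origin is $k$-good. For each $k$ in this range, $X_{1,t}$ is constant on every ball trapped at scale $r_k$.

Fix $\Pi$ and start the walk at $Z_n=0$. Put $\chi_k=0$ if $Z_k$ is at distance less than $r_k$ from the centre of a ball of radius $9r_k$ trapped at scale $r_k$. Put $\chi_k=1$ otherwise. By (G1), if $Z_{k+1}\in N_k$, the next step gives $\chi_k=0$ with probability at least $\alpha$. Conditioning on the steps one at a time, we obtain
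$$\mathbf E\prod_{k=0}^{n-1}\chi_k\,(1-\alpha)^{-\mathbf 1\{Z_{k+1}\in N_k\}}\le1 .$$

If $X_{1,t}$ is not constant on $B(Z_0,1)$, then all the $\chi_k$ equal $1$. We insert this fact and (12), and average over $\Pi$. For fixed steps, translation invariance lets us replace $Z_0$ by $0$. Averaging over the steps then produces a factor
$$1-\alpha+\frac{\alpha}{1-\alpha}\ge1+\alpha^2$$
for each good scale. Thus
$$\big\langle(1+\alpha^2)^G\,\mathbf 1\{X_{1,t}\text{ is not constant on }B(0,1)\}\big\rangle\le1 .$$
By (G2),
$$p(t)\le(1+\alpha^2)^{-n/8}+2\gamma^{-5n/4}\le Ct^{-c}. \tag{14}$$
Together with (13), this proves that every bounded set collapses in finite time with probability one.

## 5 Stretching of trajectories.

### 5.1 Gradients cannot be aligned.

• Let $g$ be a $C^1$ function on $\mathbb R^d$. Assume that for every unit vector $\omega$ there is $b\perp\omega$, with $|b|\le\gamma/2$, such that $g$ is constant on $B(b,4)$. We claim that
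$$\Big|\int_{B(0,\gamma)}\nabla g\Big|\le\int_{B(0,\gamma)}|\nabla g|-\delta\int_{B(0,1)}|\nabla g|,\qquad\delta=\frac1{8\gamma^2}. \tag{15}$$

Choose $\omega$ along the integral on the left, arbitrarily if it vanishes, and take the corresponding $b$. Put $h=|\nabla g|-\omega\cdot\nabla g\ge0$. We have to show that $\int_{B(0,\gamma)}h\ge\delta\int_{B(0,1)}|\nabla g|$.

Let $\Gamma$ be the broken line from $b-\omega$ to $0$ to $b+\omega$. On both segments its unit tangent $\tau$ satisfies $\tau\cdot\omega=(1+|b|^2)^{-1/2}\ge1/\gamma$. Since $\big|\nabla g-|\nabla g|\,\omega\big|^2=2|\nabla g|\,h$,
$$\tau\cdot\nabla g\ \ge\ \frac{|\nabla g|}{\gamma}-\sqrt{2|\nabla g|\,h}\ \ge\ \frac{|\nabla g|}{2\gamma}-\gamma h .$$
For $|w|<2$, both ends of $w+\Gamma$ lie in $B(b,4)$, so $\tau\cdot\nabla g$ integrates to zero along $w+\Gamma$. Hence
$$\int_{w+\Gamma}|\nabla g|\le2\gamma^2\int_{w+\Gamma}h .$$
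Integrating over $w\in B(0,2)$ gives $\int l\,|\nabla g|\le2\gamma^2\int l\,h$, where $l(x)$ is the length of $\Gamma\cap B(x,2)$. This length is at least $2$ on $B(0,1)$, at most $8$ everywhere, and zero outside $B(0,\gamma)$. This proves (15).

• We apply (15) scale by scale. Let $f$ be constant on every ball trapped at scale $r_k$. Let $f_k$ be a $C^1$ average of translates of $f$ by vectors shorter than $2r_k$, and put $f_{k+1}(x)=\mathbf Ef_k(x+\xi_{k+1})$.

If $x\in N_k$, then (G1) provides for every $\omega$ a vector $b\perp\omega$, with $|b|\le r_{k+1}/2$, such that $f$ is constant on $B(x+b,6r_k)$. So $f_k$ is constant on $B(x+b,4r_k)$. Using (15) in units of $r_k$ when $x\in N_k$, and the triangle inequality otherwise, we get
$$|\nabla f_{k+1}(x)|\le\mathbf E\Big[|\nabla f_k(x+\xi_{k+1})|\,\big(1-\delta\,\mathbf 1\{x\in N_k,\ \xi_{k+1}\text{ short}\}\big)\Big]. \tag{16}$$
We define $\sigma>0$ by
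$$\gamma^{-\sigma}=(1-\alpha\delta)^{1/8}.$$

### 5.2 Two particles.

• Let $f$ be the first component of $X_{1,t}$, and put
$$f_k(x)=\mathbf Ef(x+\xi_0+\dots+\xi_k),\qquad 0\le k\le n .$$
These functions are $C^1$, being averages of continuous functions over balls. Iterating (16) from $Z_n=0$ and using (12),
$$|\nabla f_n(0)|\le\mathbf E\Big[|\nabla f_0(Z_0)|\prod_{k=0}^{n-1}\big(1-\delta\,\mathbf 1\{Z_0\text{ is $k$-good},\ \xi_{k+1}\text{ short}\}\big)\Big].$$
By (5) and (6), $\langle\nabla f_n(0)\rangle$ is the first basis vector $e_1$. Averaging over $\Pi$ and moving $Z_0$ to the origin as in Section 4, we find
$$1\le\big\langle|\nabla f_0(0)|\,(1-\alpha\delta)^G\big\rangle . \tag{17}$$

By the divergence theorem, $|\nabla f_0(0)|$ is at most $d$ times the mean of $|X_{1,t}(z)-X_{1,t}(0)|$ over the sphere $|z|=1$. It is therefore at most $d\,t$ always, and at most $2dK\sqrt t$ on $\mathcal C_t$. By isotropy its average is at most $d\,D(t)$, where
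$$D(t)=\big\langle|X_{1,t}(e_1)-X_{1,t}(0)|\big\rangle .$$

We split (17) according to whether $G\ge n/8$, and use (G2) and (8):
$$1\le d\,\gamma^{-\sigma n}D(t)+4dK\sqrt t\,\gamma^{-5n/4}+Ct^{1-d}.$$
The second term is $O(t^{-1/8}\log^2t)$, and the third also tends to zero. Hence, for large $t$,
$$D(t)\ge c\,t^{\sigma/2}. \tag{18}$$

• Let $q(t)=P\big(X_{1,t}(e_1)\ne X_{1,t}(0)\big)$. Splitting according to $\mathcal C_t$ gives $D(t)\le2K\sqrt t\,q(t)+Ct^{1-d}$. With (13) and (18), we conclude that for large $t$
$$Cp(t)\ge q(t)\ge c\,\frac{t^{-(1-\sigma)/2}}{\log^2t}. \tag{19}$$

Now take any $x_1\ne x_2$. Since $d\ge2$, the points $0$ and $e_1$ can be joined by a finite chain whose links all have length $|x_1-x_2|$. All the links have the same statistics. The triangle inequality transfers (18) to the pair $x_1,x_2$, and the union bound transfers (19). This proves the lower bounds in (B).

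## 6 The persistence exponent.

### 6.1 Existence of the exponent.

To survive until time $\lambda\mu$, a ball must survive until time $\lambda$, and its image must then survive from $\lambda$ to $\lambda\mu$. These two events are correlated through the points of $\Pi$ that matter during both periods. To absorb their effect we introduce
$$\tilde p(t)=\sup_{1\le s\le t}p(s)\,(s/t)^{d/2},\qquad t\ge1 .$$
The function $t^{d/2}\tilde p(t)$ is non-decreasing and at least $1$. Moreover,
$$p(s)\le(t/s)^{d/2}\,\tilde p(t)\qquad\text{for all }0<s\le t. \tag{20}$$

• Let $\lambda,\mu\ge1$, $t=\lambda\mu$ and $K=(2+\log t)^2$. We first prove
$$p(\lambda\mu)\le CK^{3d+1}\,\tilde p(\lambda)\,\tilde p(\mu). \tag{21}$$

For integers $i,j\ge0$, define times and regions by
$$s_i=4^{-i}\lambda,\qquad U_i=\{|y|\le2K\sqrt{s_i}\},$$
$$s'_j=4^jK^4\lambda,\qquad V_j=\{e^\phi\le K(s'_j)^{-d/2}\}.$$
The overlap $W=U_0\cap V_0$ has total intensity $CK^{1-d}\le C$. We consider two families of events:

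- $\mathcal A_i$: the flow generated by $\Pi\cap U_i$, from time $1$ to time $s_i$, is not constant on $B(0,1)$.
- $\mathcal B_j$: the flow generated by $\Pi\cap V_j$, from time $s'_j$ to time $t$, is not constant on $B(0,K\sqrt{s'_j})$.

If the final time does not exceed the initial one, the event is taken to be certain.

On $\mathcal C_t$, the true trajectories from these balls stay in the region where (7) holds. All their active points then belong to $U_i$, respectively $V_j$. By uniqueness, they coincide with the trajectories of the restricted flows. This has two consequences. First, on $\mathcal C_t$, survival of $B(0,1)$ until time $t$ implies $\mathcal A_i\cap\mathcal B_j$ for all $i,j$. Second, by (8), (13) and (20),
$$\begin{aligned}
P(\mathcal A_i)&\le p(s_i)+Ct^{-d}\le C\,2^{di}\,\tilde p(\lambda),\\
P(\mathcal B_j)&\le CK^dp(t/s'_j)+Ct^{-d}\le CK^{3d}\,2^{dj}\,\tilde p(\mu).
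\end{aligned} \tag{22}$$

Let $I$ be the first $i$ such that $U_i$ contains no point of $\Pi\cap W$. Define $J$ in the same way from the $V_j$. Given their number, the points of $\Pi\cap W$ have independent coordinates $y$ and $\phi$. Each lies in $U_i$ with probability $2^{-di}$ and in $V_j$ with probability $2^{-dj}$. Their number has a bounded second moment, so a union bound gives
$$P(I=i,\,J=j)\le C\,2^{-d(i+j)}.$$

Condition now on a configuration $\Pi\cap W$ with $I=i$ and $J=j$. The events $\mathcal A_i$ and $\mathcal B_j$ then depend on the disjoint regions $U_i\setminus W$ and $V_j\setminus W$, so they are independent. Their conditional probabilities are the same as if $W$ contained no point. That event has probability bounded below, so these conditional probabilities are at most $CP(\mathcal A_i)$ and $CP(\mathcal B_j)$. With (22),
$$p(t)\le Ct^{-d}+CK^{3d}\sum_{i\ge0}\min\big(2^{-di},\tilde p(\lambda)\big)\sum_{j\ge0}\min\big(2^{-dj},\tilde p(\mu)\big).$$
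Recall that $\tilde p(\lambda)\ge\lambda^{-d/2}$ and $\tilde p(\mu)\ge\mu^{-d/2}$. The two sums are thus at most $C\sqrt K\,\tilde p(\lambda)$ and $C\sqrt K\,\tilde p(\mu)$, and the first term can be absorbed. This is (21).

• The same inequality holds with $\tilde p(\lambda\mu)$ on the left. In the supremum defining it, a value $s\le\lambda$ contributes at most $\tilde p(\lambda)\mu^{-d/2}\le\tilde p(\lambda)\tilde p(\mu)$. For $s>\lambda$, apply (21) to $s=\lambda\cdot(s/\lambda)$ and use $\tilde p(s/\lambda)(s/t)^{d/2}\le\tilde p(\mu)$.

So $a_m=\log\tilde p(e^m)$ satisfies
$$a_{m+m'}\le a_m+a_{m'}+C\log(2+m+m').$$
A theorem of de Bruijn and Erdős [15] states that $a_m/m$ converges in $[-\infty,\infty)$ whenever $a_{m+m'}\le a_m+a_{m'}+\eta(m+m')$, with $\eta$ positive, increasing and $\sum\eta(m)/m^2<\infty$. Using the monotonicity of $t^{d/2}\tilde p(t)$ between the times $e^m$, we get
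$$\tilde p(t)=t^{-\theta+o(1)}.$$
Eq. (14) gives $\theta>0$, and eq. (19) gives $\theta\le(1-\sigma)/2$.

• It remains to return to $p$. Clearly $p\le\tilde p$. Fix $0<\varepsilon<1$. The values $s\le t^{1-\varepsilon}$ contribute to $\tilde p(t)$ at most
$$\tilde p(t^{1-\varepsilon})\,t^{-\varepsilon d/2}=t^{-\theta-\varepsilon(d/2-\theta)+o(1)}.$$
Because $\theta<d/2$, this is less than $\tilde p(t)$ for large $t$. The supremum therefore comes from $s>t^{1-\varepsilon}$, and so $\tilde p(t)\le p(t^{1-\varepsilon})$. Letting $\varepsilon\to0$ gives $p(t)=t^{-\theta+o(1)}$. This proves (A) and the upper bound in (B).

### 6.2 A comment on what changes with the dimension.

On the line, the only vector orthogonal to $\omega$ is $b=0$. Property (G1) would then force $x$ itself to be trapped, and the gain in (15) would be void. This agrees with (2). It also agrees with (6), which shows that ordered particles keep a constant mean distance.

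Our argument does not give the value of $\theta_d$, and the number $\sigma$ it produces is very small. It also leaves open whether the survival probability of a pair has an exact exponent, and whether that exponent equals $\theta_d$. Statement (B) places this probability between two power laws, both slower than (2).

## 7 Basins of the clusters.

We now follow a pollutant released at an arbitrarily early time. By scaling, we observe it at $t=1$.

Let $O$ be the set of $x$ for which there is $\varepsilon>0$ such that $X_{s,1}(x')$ takes a single value for $0<s<\varepsilon$ and $x'\in B(x,\varepsilon)$. Call this value $X_{0,1}(x)$. The set $O$ is open, and $X_{0,1}$ is locally constant on it. A *basin* is a non-empty level set of $X_{0,1}$.

Basins are open. They are also bounded. Indeed (9) and the Borel–Cantelli lemma give $|X_{s,1}(x)-x|\le|x|/2$ for all $s\le1$ and all sufficiently large $|x|$.

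• We begin with the upper bound in (C). Let $r$ be small and $K=\log^2r$. Suppose that $B(0,r)$ is not contained in $O$. Then either some particle released in it at a time $s\le r^2$ is outside $B(0,2Kr)$ at time $r^2$, or $X_{r^2,1}$ is not constant on $B(0,2Kr)$. By (9) and (13), this has probability at most
$$Ce^{-cK}+CK^dp(r^{-2})=r^{2\theta+o(1)}.$$
The mean number of balls of radius $r$ needed to cover a bounded portion of $O^c$ is thus at most $r^{2\theta-d+o(1)}$. Markov's inequality and Borel–Cantelli along $r=2^{-m}$ give $\dim_HO^c\le d-2\theta$ almost surely. The boundary of every basin lies in $O^c$.

In particular, a pollutant with uniform initial density is entirely concentrated in point clusters.

• For the lower bound, fix a basin $A$ and put
$$f=\mathbf 1_A,\qquad f_k(x)=\mathbf Ef\Big(x+\sum_{j\le k}\xi_j\Big),\quad k\le0 .$$
Each $f_k$ is an average of the continuous function $f_{k-1}$ over balls of radius $r_k$. It is therefore $C^1$, with $|\nabla f_k|\le d/r_k$. Since $f_0$ is non-zero and compactly supported, $\int|\nabla f_0|>0$. A ball trapped at a scale $r_k$ with $k\le-1$ lies in one basin, so (16) applies for these $k$.

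Let $\Sigma\subset\partial A$ be the compact set of points that have no neighbourhood on which $f$ is almost everywhere constant. Then $\nabla f_k$ vanishes at distance $2r_k$ or more from $\Sigma$.

Cover $\Sigma$ by finitely many distinct *lattice balls* $B(x_i,r_{k_i})$ that meet it, with $k_i\le-2$ and $x_i\in(r_{k_i}/d)\,\mathbb Z^d$. Start the walk at any point $Z_0$. By (16),
$$M_k=|\nabla f_k(Z_k)|\prod_{j=k}^{-1}\big(1-\delta\,\mathbf 1\{Z_{j+1}\in N_j,\ \xi_{j+1}\text{ short}\}\big)$$
is a submartingale as $k$ decreases. Stop it as soon as $Z_k\in B(x_i,5r_k)$ for some $i$ with $k_i=k$, and at the latest at $m=\min_ik_i$.

If the stopping condition is never met, then $M_m=0$. Otherwise $Z_m$ would be within $2r_m$ of a point of some $B(x_i,r_{k_i})$, which would force $|Z_{k_i}-x_i|<5r_{k_i}$. Optional stopping thus gives
$$|\nabla f_0(Z_0)|\le\sum_i\mathbf E\big[M_{k_i}\,\mathbf 1\{|Z_{k_i}-x_i|<5r_{k_i}\}\big].$$

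Let $G_i$ count the $j$ with $k_i<j\le-1$ for which $x_i$ is $j$-good. For such a $j$, in the $i$-th term, a short step $\xi_{j+1}$ implies
$$|Z_{j+1}-x_i|<\big(1+\tfrac32+\tfrac5\gamma\big)r_j<3r_j ,$$
so that $Z_{j+1}\in N_j$. We integrate over $Z_0$ with the steps fixed, which yields a volume factor $Cr_{k_i}^d$, and then average over the steps. The result is
$$0<\int|\nabla f_0|\le C\sum_ir_{k_i}^{d-1}(1-\alpha\delta)^{G_i}. \tag{23}$$

• Call a lattice ball of radius $r_k$ *poor* if its centre is $j$-good for fewer than $(|k|-1)/8$ of the values $k<j\le-1$. By (G2), the sum of $r_k^{d-1}$ over all poor balls centred in a fixed bounded region has mean at most a constant times
$$\sum_{k\le-2}r_k^{-d}\,r_k^{d-1}\,r_k^{5/4}=\sum_{k\le-2}r_k^{1/4}<\infty .$$
Almost surely this sum is finite for every bounded region. When all the radii of the cover are small enough, poor balls then contribute at most $\frac12\int|\nabla f_0|$ to the right side of (23).

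Every other ball has $(1-\alpha\delta)^{G_i}\le Cr_{k_i}^\sigma$. Hence every sufficiently fine lattice cover satisfies
$$\sum_ir_{k_i}^{d-1+\sigma}\ge c\int|\nabla f_0| .$$
Any set of small positive diameter lies in a lattice ball whose radius is at most $2\gamma$ times that diameter, and $\Sigma$ is compact. It follows that $\Sigma$ has positive Hausdorff measure in dimension $d-1+\sigma$. This completes the proof of (C).

• Under the convex hull rule [7], the basins for the same velocity field are the cells of a Gaussian–Delaunay tessellation, which are simplices [16]. The set $\Sigma$ does not change when $A$ is modified on a set of zero volume. So almost surely no basin of the flow (4) is a polyhedron, even up to such a set. The discrepancy that Liu and Pego [6] exhibited in an example occurs, in Kida's ensemble, for every cluster.

## Appendix A. Bounds on the velocity.

• We first show that, for any $K\ge1$, the inequalities (7) hold for all $1\le s\le4$ and $|x|\le2K$, except with probability $Ce^{-cK}$.

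The points with $e^\phi\le2^{-d-1}K$ have spatial density $2^{-d-1}K$. Except with probability $CK^de^{-cK}$, every $x$ with $|x|\le2K$ is within distance $1$ of such a point. In that case every active point satisfies
$$e^\phi\le e^{S(x,s)}\le2^{-d}K\le Ks^{-d/2}.$$

Suppose moreover that an active point has $\rho=|x-y|>K/4$. Then $\max(K,|y|)\le9\rho$, so
$$\phi\le\log K-\rho^2/8\le\log K-\max(K,|y|)^2/648 .$$
This region has intensity at most $Ce^{-cK^2}$, which proves the claim.

By scaling, (7) holds with the same probability for $|x|\le K\sqrt s$ on each interval $4^j\le s\le4^{j+1}$, $j\in\mathbb Z$. A union bound over the intervals meeting $[1,t]$, with $K=(2+\log t)^2$, gives (8).

• For (9) we may assume that $K$ is large. For each $j\ge1$, cover $B(0,2K)$ by $C2^{jd}$ balls of radius $K2^{-j}$. Around each centre, apply the preceding estimate on the time interval $[4^{-j},4^{1-j}]$, with $jK$ in place of $K$. The total failure probability is at most
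$$C\sum_{j\ge1}2^{jd}e^{-cjK}\le Ce^{-cK}.$$
Otherwise, speeds in $B(0,2K)$ are at most $jK/(4\sqrt s)$ during the $j$-th interval. A particle starting from $|x|\le1$ then travels at most $\sum_jjK2^{-j-1}=K$ before time $1$. This gives (9).

## Appendix B. Good scales.

We define the event "the origin is $k$-good". Other points are treated by translation. We use the variables of scale $k$: lengths are measured in units of $r_k$, and $\psi=-\phi-d\log r_k$. The intensity becomes $e^{-\psi}d\psi\,dy$. We take $\gamma\ge2^{16}$ with $\sqrt\gamma>L+1$, and shall enlarge it below.

• Fix a two-dimensional plane through the origin. Choose in it at most $7\gamma$ unit vectors, such that every unit vector of the plane is within $1/\gamma$ of one of them. On each of the corresponding rays, place *sites* at the distances
$$\gamma/4+2m\sqrt\gamma,\qquad m=0,1,\dots,\lfloor\sqrt\gamma/8\rfloor .$$
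A site $b$ is *armed* if the points with $|y-b|<\sqrt\gamma$, taken alone, form a trap at $b$. This has probability at least $p_0$, independently for the sites of one ray.

Let $\mathcal E_k$ be the event that every ray has an armed site. For large $\gamma$,
$$P(\mathcal E_k^c)\le7\gamma\,(1-p_0)^{\sqrt\gamma/8}\le\gamma^{-16}.$$
This event depends only on the points with $\gamma/8<|y|<\gamma$. In the original variables these annuli are disjoint for different $k$, so the $\mathcal E_k$ are independent.

• An armed site $b$ fails to be a trap for the whole of $\Pi$ only if some point has $\psi>|y-b|\ge\sqrt\gamma$. Such a point has $|y|\le\psi+\gamma/2\le\psi^2$, so it lies in
$$\Delta_k=\{\psi>\sqrt\gamma,\ |y|\le\psi^2\}.$$
We declare the origin $k$-good if $\mathcal E_k$ occurs and $\Delta_k$ contains no point of $\Pi$.

To check (G1), note that the chosen plane contains a ray orthogonal to $\omega$. Some trap site lies within distance $1/2$ of a point $b$ of this ray with $|b|\le\gamma/2$. By Section 3.1, $B(b,9)$ is trapped.

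• To check (G2), fix $n$ consecutive values of $k$. By independence, the probability that at least $n/8$ of the $\mathcal E_k$ fail is at most $2^n\gamma^{-2n}$.

Let $\nu(\phi,y)$ be the number of the $n$ regions $\Delta_k$ that contain $(\phi,y)$, and put $Q=\sum_\Pi\nu$. The number of occupied regions is at most $Q$. Increasing $k$ by one lowers $\psi$ by $d\log\gamma$. So if $\psi$ is measured at the first scale whose region contains the point, then
$$\nu\le1+\frac{\psi}{d\log\gamma}.$$
Since $d\ge2$, this gives $\gamma^{7\nu/4}\le\gamma^{7/4}e^{7\psi/8}$. The exponential formula for Poisson processes yields, for large $\gamma$,
$$\langle\gamma^{7Q/4}\rangle\le\exp\Big(Cn\,\gamma^{7/4}\int_{\sqrt\gamma}^\infty\psi^{2d}e^{-\psi/8}\,d\psi\Big)\le2^n ,$$
where $C$ is the volume of the unit ball. Hence $P(Q\ge3n/4)\le2^n\gamma^{-21n/16}$.

If $G<n/8$, then either $Q\ge3n/4$ or at least $n/8$ of the $\mathcal E_k$ fail. As $\gamma\ge2^{16}$,
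$$P(G<n/8)\le2^n\big(\gamma^{-21n/16}+\gamma^{-2n}\big)\le2\gamma^{-5n/4},$$
which is (G2).
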